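\documentclass[a4paper,12pt]{report}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[chapter]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{rem}{Remark}
\renewcommand{\qedsymbol}{\textbf{qed.}}
\renewcommand{\k}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf 1}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\B}{\mathcal B}
\newcommand{\YD}{\mathcal{YD}}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
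\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\FP}{FPdim}

\begin{document}
\title{Triangular decompositions and Morita equivalences\\ for finite dimensional Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\chapter{Introduction}

Radford and Majid showed that a Hopf algebra with a projection onto a Hopf subalgebra $K$ is a bosonization $R\#K$ of a braided Hopf algebra $R$ \cite{Rad,Maj}. The lifting method of Andruskiewitsch and Schneider rests on this. It applies when the coradical is a Hopf subalgebra, and it led to the classification of large classes of pointed Hopf algebras \cite{AS}.

These classes contain infinite families, so one looks for a coarser relation than isomorphism. Masuoka proposed quasi-isomorphism, that is, deformation by 2-cocycles \cite{Mas}. Didt proved that the linking parameters, and in type $A_n$ the root vector parameters too, do not change the quasi-isomorphism class \cite{Did}. It is now known that in characteristic $0$ every finite dimensional pointed Hopf algebra with abelian group \cite{Ang,AG}, or of odd dimension \cite{AHV}, is a cocycle deformation of a bosonized Nichols algebra $\B(V)\#\k G$. A proof of generation in degree one for all groups has just been proposed \cite{ASC}. Outside the pointed case quasi-isomorphism is still too fine a relation, since twisting the comultiplication produces infinite families of classes \cite{EG}. Both kinds of deformation preserve the braided category of modules over the Drinfeld double. Hopf algebras for which these categories are equivalent are called \emph{Morita equivalent}.

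Two questions are left by this work. Which Hopf algebras, pointed or not, come from a bosonization? And when are two bosonized Nichols algebras Morita equivalent? We answer both.

Our main result, Theorem \ref{triangular}, holds in every characteristic. It says that a one-parameter torus of symmetries, or equivalently a grading, always comes from a triangular decomposition.
\begin{quote}
Every graded non-degenerate braided finite tensor category is the category of Yetter-Drinfeld modules over a connected, positively graded Hopf algebra $R$ in an ungraded non-degenerate category $\Y$. The grading determines $\Y$ and $R$.
\end{quote}
Nothing is assumed about coradicals, projections or subalgebras. For Drinfeld doubles we deduce Theorem \ref{center}, which answers the first question.
\begin{quote}
A finite dimensional Hopf algebra is Morita equivalent to the bosonization of a connected, positively graded $R\ne\k$ over a quasi-Hopf algebra if and only if the braided category of modules over its double has a non-trivial grading.
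\end{quote}
The second question is settled by Theorem \ref{iso}, an analogue of the isomorphism theorem for reductive groups.
\begin{quote}
Let $K,K'$ be semisimple Hopf algebras in characteristic $0$. Finite dimensional Hopf algebras $\B(V)\#K$ and $\B(V')\#K'$ are Morita equivalent if and only if $V$ and $V'$ are related by a braided equivalence of the Yetter-Drinfeld categories and by reflections.
\end{quote}
This classifies up to Morita equivalence all finite dimensional pointed Hopf algebras with abelian group or of odd dimension. For abelian groups the invariant is a configuration of vectors in a finite quadratic space, Corollary \ref{abelian}.

The ``if'' part of the last statement is due to Heckenberger and Schneider \cite{HS} and to Barvels, Lentner and Schweigert \cite{BLS}. For group algebras, where $V=V'=0$, Morita equivalence was described by Naidu \cite{Nai}. The earlier recognition theorems that we know of start from part of the decomposition: a splitting \cite{Rad,BLV}, or a commutative algebra together with a splitting \cite{CLR}. Likewise, the highest weight theory of \cite{BT} assumes a triangular decomposition. Here it is constructed from the grading alone. The guiding picture is the attracting subvariety of a torus action \cite{BB}. The essential tool is the theorem of Coulembier, Stroi\'nski and Zorman on simple algebras \cite{CSZ}.

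Our results say nothing about categories with no non-trivial grading. We also do not claim that $R$ is a Nichols algebra. This is false in positive characteristic.

Chapter \ref{basics} collects the results we quote. In Chapter \ref{graded} we attach degrees to the objects of a graded tensor category and show that, after a Morita equivalence, all extensions raise the degree. Chapter \ref{tri} derives the triangular decomposition. Chapter \ref{morita} contains the isomorphism theorem and examples.

\chapter{Basics}\label{basics}

The field $\k$ is algebraically closed. Its characteristic is arbitrary until Chapter \ref{morita}. Our general reference is \cite{EGNO}.

\section{Tensor categories}

Tensor functors are exact and faithful, and tensor subcategories are closed under subquotients. An \emph{embedding} is an equivalence onto a tensor subcategory. A tensor functor is \emph{surjective} if every object of the target is a subquotient of an object in its image. It is \emph{central} if it comes with a lift to a braided functor into the Drinfeld center $Z(\cdot)$ of the target.

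Let $\C$ be a finite tensor category. Then $\FP Z(\C)=(\FP\C)^2$. An embedding between categories of the same Frobenius-Perron dimension is an equivalence. Two finite tensor categories are Morita equivalent iff their centers are braided equivalent \cite[Theorem 8.12.3]{EGNO}.

\begin{thm}[\cite{CSZ}]\label{csz}
An algebra in $\C$ without non-zero nilpotent ideals is a finite product of simple algebras. Every simple algebra in $\C$ is exact.
\end{thm}

So every algebra in $\C$ has finitely many maximal ideals, and their intersection is nilpotent.

For a simple algebra $B$ we use the following consequences of exactness \cite[Chapter 7]{EGNO}. The $B$-bimodules form a finite tensor category ${}_B\C_B$ of the same dimension as $\C$. For a bimodule $N$ the functor $-\ot_BN$ is exact on right modules. If $M,M'$ are simple right modules, then $M'$ is a composition factor of $L\ot M$ for some simple $L\in\C$. Finally, $X\mapsto X\ot B$ is a braided equivalence $Z(\C)\to Z({}_B\C_B)$ \cite{Sch}.

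\section{Bosonization}

For a Hopf algebra $R$ in $Z(\C_0)$ we write $R\#\C_0$ for the tensor category of $R$-modules in $\C_0$. If $\C_0=\Rep K$, this is the module category of the usual bosonization.

\begin{thm}[{\cite[Section 5]{BLV}}]\label{blv}
Let $F:\M\to\M_0$ and $\iota:\M_0\to\M$ be tensor functors between finite tensor categories with a monoidal isomorphism $F\iota\simeq\id$. Then $\M\simeq R\#\M_0$ for a Hopf algebra $R$ in $Z(\M_0)$, where $F$ forgets the action and $\iota$ gives the trivial action. The Hopf algebra $R$ is canonically determined by these data. It is the value at $\one$ of the composite of $F$ with its left adjoint.
\end{thm}

Let $R$ be a Hopf algebra in a braided category $\Y$ with braiding $\sigma$. We write $\YD_R(\Y)$ for the category of Yetter-Drinfeld modules over $R$ in $\Y$. With $\mu$ the action and $\delta$ the coaction, its braiding is
\begin{equation}\label{braid}
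c_{X,Y}=(\mu_Y\ot\id)(\id\ot\sigma_{X,Y})(\delta_X\ot\id).
\end{equation}
We need two standard equivalences, cf. \cite{Bes}:
\begin{align}
Z(R\#\C_0)&\simeq\YD_R(Z(\C_0)),\label{zyd}\\
\YD_{R_1\#R_0}(\Y)&\simeq\YD_{R_1}(\YD_{R_0}(\Y)).\label{iterate}
\end{align}
In (\ref{zyd}) a half-braiding is restricted to the trivial modules to give an object of $Z(\C_0)$, and its value on the regular module gives the coaction. It is recovered from these by (\ref{braid}).

The functor $\Phi:\YD_R(\Y)\to R\#\Y$ that forgets the coaction is central and surjective. Its right adjoint is the cofree comodule functor $\Phi^r(M)=R\ot M$.

\section{Non-degenerate categories}

A braided finite tensor category is \emph{non-degenerate} if only multiples of $\one$ centralize all objects. We write $\mathcal D'$ for the centralizer of a subcategory $\mathcal D$.
\begin{enumerate}
\item[(N1)] Drinfeld centers are non-degenerate. If $\Z$ is non-degenerate, then $Z(\Z)\simeq\Z\boxtimes\Z^{\rm rev}$, and $\mathcal D''=\mathcal D$ for every tensor subcategory $\mathcal D$ \cite{Shi}. Hence $\mathcal D'$ is non-degenerate if $\mathcal D$ is.
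\item[(N2)] Let $\Phi:\Z\to\M$ be a surjective central functor. Then $A=\Phi^r(\one)$ is a simple commutative algebra. The right adjoint $\Phi^r$ identifies $\M$ with the category $\Z_A$ of $A$-modules, and the central functor $\Phi$ with the free module functor \cite{BN}.
\item[(N3)] Let $A$ be a simple commutative algebra in a non-degenerate $\Z$. Then $\Z_A$ is a finite tensor category of dimension $\FP\Z/\FP A$. The local modules form a braided category of dimension $\FP\Z/(\FP A)^2$. See \cite{SY} and Theorem \ref{csz}.
\item[(N4)] A braided tensor functor out of a non-degenerate category is an embedding. Indeed, apply (N2) to the functor onto its image. Since the functor is braided, $A$ centralizes all objects, and so $A=\one$.
\end{enumerate}

\section{Gradings}

Write $\C$ as the category of modules over a finite dimensional algebra $E$. The tensor product has the form $X\ot Y=T\ot_{E\ot E}(X\ot_\k Y)$ for a bimodule $T$, and all constraints are maps of bimodules.

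\begin{defi}
Let $\Lambda$ be a torsion-free abelian group. A \emph{$\Lambda$-grading} of $\C$ consists of compatible $\Lambda$-gradings of $E$, $T$ and $\one$ for which the associativity and unit constraints preserve degrees. For a braided category we require the same of the braiding. \emph{Graded functors} are given by graded bimodules and constraints of degree $0$. A grading is \emph{trivial} if it is equivalent to one concentrated in degree $0$. If $\Lambda$ is not mentioned, it is $\RR$.
\end{defi}

A $\ZZ$-grading is an algebraic action of the multiplicative group by tensor autoequivalences. A homomorphism $\Lambda\to\Lambda'$ turns $\Lambda$-gradings into $\Lambda'$-gradings and preserves graded equivalences. We call this \emph{regrading}.

The graded modules form a monoidal category $\C^{\gr}$ with shifts $X\sh\lambda=X\ot\one\sh\lambda$. Its morphisms have degree $0$. The simple, projective and injective objects of $\C$ can be graded, the indecomposable ones uniquely up to shift \cite{GG}.

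The category $\C^{\gr}$ is rigid. A dual of $X$ is $\Hom_\C(E\ot X,\one)$, which is graded so that the evaluation has degree $0$. The coevaluation is determined by the evaluation, so it has degree $0$ as well. The same holds on the other side.

Conversely, to grade a category it is enough to give its graded objects, with shifts and tensor products, including a projective generator $P$. One then takes $E=\operatorname{End}(P)^{\rm op}$ and $T=\Hom(P,P\ot P)$. In this way ${}_B\C_B$ is graded if $B$ is an algebra in $\C^{\gr}$. Likewise $R\#\C_0$ and $\YD_R(\Y)$ are graded if $R$ is a graded Hopf algebra in an ungraded category.

\begin{defi}
A graded Hopf algebra $R$ is \emph{positive} if $R_0=\one$ and $R_\lambda=0$ for $\lambda<0$.
\end{defi}

The group $\mathbb G=\Hom(\RR,\k^\times)$ acts on each graded module, $s\in\mathbb G$ multiplying the component of degree $\lambda$ by $s(\lambda)$. This group is divisible and separates the points of $\RR$. So a subspace stable under $\mathbb G$ is graded.

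\chapter{The structure of graded tensor categories}\label{graded}

Throughout this chapter $\C$ is a graded finite tensor category, not necessarily braided. We write $P_L$ for the graded projective cover of $L$.

\section{Graded dimensions}

The degrees occurring in a graded $E$-module depend on the choice of $E$. Intrinsic degrees come from a one-parameter version of the Frobenius-Perron dimension.

\begin{lemma}\label{dt}
For each $t>0$ there is exactly one real character $d_t$ of the Grothendieck ring of $\C^{\gr}$ that is positive on non-zero objects and has $d_t(\one\sh\lambda)=t^\lambda$. For either dual, $d_t(X^*)=d_{1/t}(X)$. For $X\neq0$ the limits
$$\hi X:=\lim_{t\to\infty}\frac{\log d_t(X)}{\log t},\qquad \lo X:=\lim_{t\to0}\frac{\log d_t(X)}{\log t}$$
exist and are finite.
\end{lemma}

\begin{proof}
Choose gradings on the simple objects $L_1,\dots,L_r$. Left multiplication by $X$ is described by the non-negative matrix $N_X(t)$ with entries $\sum_\lambda[X\ot L_j:L_i\sh\lambda]\,t^\lambda$. These matrices commute with the matrix of right multiplication by $\bigoplus_iL_i$, whose entries are all positive. Its Perron eigenvector is therefore an eigenvector of every $N_X(t)$. The eigenvalue is the spectral radius of $N_X(t)$ and defines $d_t(X)$.

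Any other positive character gives a positive left eigenvector of $N_X(t)$, so its value is the spectral radius too. The formula for duals follows from this uniqueness.

Draw an edge $j\to i$ of weight $\lambda$ for each composition factor $L_i\sh\lambda$ of $X\ot L_j$. Let $m$ be the largest mean weight of a cycle. A path of length $n$ has weight at most $nm$ plus a constant. Hence $t^m\le d_t(X)\le ct^m$ for $t\ge1$, with $c$ independent of $t$. Thus $\hi X=m$, and $\lo X=-\hi X^*$.
\end{proof}

We put $\lo0=+\infty$. The following rules are immediate.
\begin{itemize}
\item $\hi$ and $\lo$ are additive on tensor products, and $\hi X^*=-\lo X$.
\item $\hi X$ is the maximum of $\hi$, and $\lo X$ the minimum of $\lo$, over the composition factors of $X$.
\item $\lo X\le\hi X$ for $X\ne0$, because $\one$ is a subquotient of $X\ot X^*$.
\end{itemize}
We call $X$ \emph{pure of degree $\lambda$} if all its composition factors have $\lo=\hi=\lambda$.

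In $R\#\C_0$ and in $\YD_R(\Y)$, for any grading of $R$, uniqueness gives
\begin{equation}\label{model}
d_t(X)=\sum_\lambda t^\lambda\,\FP X_\lambda .
\end{equation}
So there $\lo X$ and $\hi X$ are the extreme degrees of $X$.

\begin{defi}
The \emph{graded dimension} and the \emph{width} of $\C$ are
$$D_t(\C):=\sum_L d_t(P_L)\,d_t(L^*),\qquad w(\C):=\max_L\,(\hi L-\lo P_L),$$
where $L$ runs over the graded simple objects up to shift.
\end{defi}

Clearly $w(\C)\ge0$, and
\begin{equation}\label{order}
\lim_{t\to0}\frac{\log D_t(\C)}{\log t}=-w(\C).
\end{equation}

\section{The positive case}

\begin{prop}\label{positive}
Let $\M$ be a graded finite tensor category of width $0$. Then $\M\simeq R\#\M_0$ as graded tensor categories, where $\M_0$ is ungraded and $R$ is a positive Hopf algebra in $Z(\M_0)$. The graded tensor category $\M$ determines $\M_0$ and $R$.
\end{prop}

\begin{proof}
For simple $L$ we have $\hi L\le\lo P_L\le\lo L$. So $L$ is pure, and no composition factor of $P_L$ has smaller degree than $L$. Hence $\Ext^1(L,L')=0$ if $\deg L'<\deg L$.

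It follows that every graded $X$ has a unique subobject $W_\lambda X$ whose composition factors have degree $\ge\lambda$, while those of $X/W_\lambda X$ have degree $<\lambda$. The functors $W_\lambda$ are exact. The successive quotients $\gr_\lambda X$ are pure of degree $\lambda$. A tensor product of pure objects is pure. So, by uniqueness, the filtration of $X\ot Y$ is the product of the filtrations of $X$ and $Y$.

Let $\M_0$ consist of the pure objects of degree $0$. It is a finite tensor category, with projective generator $\bigoplus_L\gr_0P_L$, where $L$ runs over the simple objects of degree $0$. Let $F(X)$ be the graded object of $\M_0$ with components $(\gr_\lambda X)\sh{-\lambda}$. Then $F$ is an exact monoidal functor commuting with shifts, so it defines a graded tensor functor $\M\to\M_0$. Forgetting the grading gives $\iota:\M_0\to\M$ with $F\iota\simeq\id$.

Theorem \ref{blv} now yields $\M\simeq R\#\M_0$. The functor $F$ and its adjoint are graded. Hence $R$ is a graded Hopf algebra and the equivalence is graded.

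The submodule $W_0R$ of the regular module contains the unit, so it is all of $R$. The quotient module $R_0$ lies in $\M_0$, so the action on it is trivial. As it is generated by the unit, $R_0=\one$.

Finally, let $\M=R\#\M_0$ with $R$ positive. By (\ref{model}) we have $W_\lambda X=\bigoplus_{\mu\ge\lambda}X_\mu$. So the construction returns $\M_0$, the forgetful functor and $R$.
\end{proof}

\section{The general case}

In general the width is positive. We remove it by passing to the bimodules over a suitable algebra, which the next lemma provides.

\begin{lemma}\label{algebra}
Let $X\in\C^{\gr}$ with $\lo X=0$. There is a graded algebra $B$, simple as an algebra in $\C$, that is a quotient in $\C^{\gr}$ of a finite direct sum of objects $X^{\ot n}$ with $n\ge1$.
\end{lemma}

\begin{proof}
Call a morphism \emph{dense} if its cokernel has $\lo>0$. Composites of dense morphisms are dense, and $\id_X\ot f$ is dense if $f$ is.

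There are finitely many graded simple objects $L$ with $\lo L=0$, one for each simple object of $\C$. For such an $L$, let $N_L$ be the largest graded subobject of its injective hull that contains $L$ and has $\lo(N_L/L)>0$.

Every $M$ with $\lo M=0$ has a dense morphism to some $N_L$. To see this, take a quotient $Q$ of $M$ of minimal length with $\lo Q=0$. Each simple subobject $L$ of $Q$ satisfies $\lo(Q/L)>0$, and hence $\lo L=0$. A second simple subobject would embed in $Q/L$, which is impossible. So $L$ is the socle of $Q$ and $Q\subseteq N_L$. The map $M\to N_L$ is dense because its image contains $L$.

For each $L$ choose a dense morphism $X\ot N_L\to N_{L'}$. The map $L\mapsto L'$ has a periodic point. So for some $k\ge1$ and some $N=N_L$ there is a dense morphism $X^{\ot k}\ot N\to N$. Its iterates $X^{\ot kn}\ot N\to N$ are dense. Since $\lo N=0$, none of them is zero.

This morphism defines a graded algebra map from the tensor algebra of $X^{\ot k}$ to the internal endomorphism algebra $N\ot N^*$. Let $B_1$ be its image, and let $B^+$ be the image of the augmentation ideal. We have just seen that $B^+$ is not nilpotent. By Theorem \ref{csz} some maximal ideal $\mathfrak m$ of the ungraded algebra $B_1$ does not contain $B^+$. Then $B^+$ maps onto $B:=B_1/\mathfrak m$.

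It remains to see that $\mathfrak m$ is graded. The multiplication of $B_1$ has degree $0$, so $\mathbb G$ permutes the finitely many maximal ideals. A divisible group acts trivially on a finite set. Hence $\mathfrak m$ is stable under $\mathbb G$.
\end{proof}

\begin{lemma}\label{change}
Let $B$ be a graded algebra that is simple in $\C$, and let $\E={}_B\C_B$. Then
$$D_t(\E)=D_t(\C)\,\frac{d_t(B)}{d_t(B^*)}\qquad\text{and}\qquad w(\E)=w(\C)-\lo B-\hi B.$$
\end{lemma}

\begin{proof}
For a module we write $d_t$ for the dimension of the underlying object of $\C^{\gr}$. Let $N$ be a graded bimodule. On graded right modules, both $M\mapsto d_t(M)$ and $M\mapsto d_t(M\ot_BN)$ are additive and non-negative. Both get multiplied by $d_t(X)$ when $M$ is replaced by $X\ot M$. So both are left eigenvectors of the matrix by which $\bigoplus_iL_i$ acts on the simple right modules. This matrix has positive entries, so the two functions are proportional.

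Taking $M=B$ gives $d_t(M\ot_BN)=d_t(M)d_t(N)/d_t(B)$. By Lemma \ref{dt}, the graded dimension function of $\E$ is $d_t^\E=d_t/d_t(B)$.

Let $M$ run over the graded simple bimodules up to shift, and let $Q_M$ be their projective covers. The multiplicity of $Q_M\sh\lambda$ in the projective bimodule $B\ot P_L\ot B$ is
$$\dim\Hom(P_L,M\sh\lambda)=[M:L\sh{-\lambda}].$$
Apply $d_t$ to this decomposition, multiply by $d_t(L^*)$ and sum over $L$. Since $t^\lambda d_t(L^*)=d_{1/t}(L\sh{-\lambda})$, we obtain
$$d_t(B)^2D_t(\C)=\sum_Md_t(Q_M)\,d_{1/t}(M)=d_t(B)\,d_{1/t}(B)\,D_t(\E).$$
This is the first formula. The second follows from (\ref{order}).
\end{proof}

\begin{thm}\label{width}
Every graded finite tensor category $\C$ contains a graded simple algebra $B$ such that ${}_B\C_B$ has width $0$. In particular $\C$ is Morita equivalent, compatibly with the gradings, to the bosonization of a positive Hopf algebra.
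\end{thm}

\begin{proof}
Put $w=w(\C)$ and choose $L$ with $\hi L-\lo P_L=w$. After a shift, $P:=P_L$ has $\lo P=0$ and $\hi L=w$. Apply Lemma \ref{algebra} to $P$. The resulting algebra $B$ has $\lo B\ge0$. It contains $\one$, so $\lo B=0$.

Let $M$ be a simple quotient of the object $B$. It is a quotient of $X\ot P$, where $X=P^{\ot(n-1)}$ for some $n\ge1$. By duality, $L$ is a composition factor of ${}^*X\ot M$. Therefore
$$w=\hi L\le-\lo X+\hi M=\hi M\le\hi B.$$
Lemma \ref{change} gives $w({}_B\C_B)\le0$. Now use Proposition \ref{positive}.
\end{proof}

\begin{rem}
The Morita equivalence cannot be avoided. Let $q$ have odd prime order. The simple modules of $u_q(\mathfrak{sl}_2)$ generate its whole module category as a tensor category. So this graded category is not of the form $R\#\C_0$ with $R\ne\one$ positive.
\end{rem}

\chapter{Triangular decompositions}\label{tri}

For non-degenerate braided categories no change of category is needed. We state the main theorem and prove its two halves in turn.

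\begin{thm}\label{triangular}
Let $\Z$ be a graded non-degenerate braided finite tensor category. There are an ungraded non-degenerate braided finite tensor category $\Y$, a positive Hopf algebra $R$ in $\Y$ and a graded braided equivalence
$$\Z\simeq\YD_R(\Y).$$
The pair $(\Y,R)$ is unique up to braided equivalence. The grading is trivial iff $R=\one$.
\end{thm}

\section{Uniqueness}

Here non-degeneracy is not needed.

\begin{lemma}\label{unique}
Let $R$ be a positive Hopf algebra in a braided finite tensor category $\Y$. Put $\Z=\YD_R(\Y)$ and $A=\Phi^r(\one)$, so that $A=R$ as a graded object of $\Y$.
\begin{enumerate}
\item We have $\lo(A/\one)>0$. If $\lo X>0$, then $\Hom(X,A)=\Ext^1(X,A)=0$ in $\Z^{\gr}$. The graded socle of $A$ is $\one$.
\item Let $(\Y_1,R_1)$ be another such pair. A graded braided equivalence $\Z\to\YD_{R_1}(\Y_1)$ induces a braided equivalence $F:\Y\to\Y_1$ with $F(R)\simeq R_1$ as graded Hopf algebras.
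\end{enumerate}
\end{lemma}

\begin{proof}
1. The first claim follows from (\ref{model}). Both $\Phi$ and $\Phi^r$ are exact, so $\Ext^i(X,A)=\Ext^i(\Phi X,\one)$. Suppose that $X$ lives in positive degrees. Then there is no non-zero graded map $\Phi X\to\one$. An extension of $\Phi X$ by $\one$ is split by its part of positive degree, which is an $R$-submodule. Lastly, a simple subobject of $A$ other than $\one$ would embed in $A/\one$ and so have $\lo>0$.

2. Let $\one\subseteq X$ with $\lo(X/\one)>0$. By part 1, restriction
$$\Hom(X,A)\to\Hom(\one,A)$$
is bijective. So the properties in part 1 determine $\one\subseteq A$ up to a unique isomorphism. Taking $X=A\ot A$, we see that they also determine the multiplication. These properties involve only the graded tensor category $\Z$.

By (N2), $\Z$ therefore determines the graded tensor category $\Z_A\simeq R\#\Y$ together with the central functor $\Phi$. Proposition \ref{positive} recovers from it the tensor category $\Y$ and the graded Hopf algebra $R$.

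It remains to recover the braiding of $\Y$. View $y,y'\in\Y$ as trivial modules. By (\ref{braid}), the half-braiding of $\Phi\Phi^r(y)$ with $y'$ is the braiding of $\Y$. The counit $\Phi\Phi^r(y)\to y$ is an epimorphism, so this determines $\sigma_{y,y'}$.
\end{proof}

\section{Existence}

\begin{proof}[Proof of Theorem \ref{triangular}]
Lemma \ref{unique} gives the uniqueness, and with it the last sentence. We construct $\Y$ and $R$ in three steps.

$\bullet$ \emph{We embed $\Z$ in a Yetter-Drinfeld category.} Choose $B$ in $\Z$ as in Theorem \ref{width}, and put $\E={}_B\Z_B$. The composite $\Z\to Z(\Z)\simeq Z(\E)\to\E$ is the functor $X\mapsto X\ot B$. It is central, and it is graded because the braiding has degree $0$.

Let $\M\subseteq\E$ consist of the subquotients of its values. Every object of $\Z$ is a quotient of a graded one. So $\M$ is cut out by the common annihilator of a family of graded modules, and hence $\M$ is graded. Projective covers in $\M$ are quotients of those in $\E$, so $w(\M)=0$.

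By Proposition \ref{positive}, $\M=R\#\M_0$ with $R$ positive. Put $\W=Z(\M_0)$ and denote its braiding by $\sigma$. By (\ref{zyd}) and (N4) we have a braided embedding
$$\Z\subseteq Z(\M)=\YD_R(\W).$$
It takes graded objects to graded Yetter-Drinfeld modules. Every object of $\M$ is a subquotient of the underlying module of a graded object of $\Z$. By (N1) the centralizer $\Z'$ of $\Z$ in $\YD_R(\W)$ is non-degenerate, and $\Z''=\Z$.

$\bullet$ \emph{$R$ acts and coacts trivially on $\Z'$.} Let $X\in\Z'$, and let $Y\in\Z$ be graded. Since $R$ is positive, (\ref{braid}) shows that $c_{X,Y}$ is $\sigma_{X,Y}$ plus terms that raise the degree of $Y$. In the same way $c_{Y,X}$ is $\sigma_{Y,X}$ plus terms that lower the degree of $Y$, and so $c_{Y,X}^{-1}$ does not raise it. But $c_{X,Y}=c_{Y,X}^{-1}$. Hence $c_{X,Y}=\sigma_{X,Y}$.

Both sides are natural in the $R$-module $Y$. So the equality passes to subquotients and holds for all of $\M$. For the regular module it says that the coaction on $X$ is trivial.

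Consequently the forgetful functor $\Z'\to\W$ is braided. By (N4) it is an embedding, and in particular it is full.

Each $s\in\mathbb G$ is a Hopf algebra automorphism of $R$. Twisting actions and coactions by $s$ gives a braided autoequivalence $X\mapsto X^s$ of $\YD_R(\W)$ that does not change underlying objects. It fixes graded objects up to isomorphism. So it preserves $\Z$, and hence $\Z'$. For $X\in\Z'$, fullness shows that the identity of the underlying object is a morphism $X\to X^s$. This holds for all $s$, so $R_\lambda$ acts by zero on $X$ for every $\lambda>0$.

$\bullet$ \emph{We identify $\Z$.} We may now regard $\Z'$ as a non-degenerate tensor subcategory of $\W$. Let $\Y$ be its centralizer in $\W$, which is non-degenerate by (N1). For trivial action and coaction, the Yetter-Drinfeld condition on $X$ reads $\sigma_{X,R}\sigma_{R,X}=\id$. So $R$ lies in $\Y$.

For $X\in\Z'$ and any $Y\in\YD_R(\W)$, formula (\ref{braid}) gives $c_{X,Y}=\sigma_{X,Y}$ and $c_{Y,X}=\sigma_{Y,X}$. Thus $Y$ centralizes $\Z'$ iff its underlying object lies in $\Y$. We conclude that $\Z=\Z''=\YD_R(\Y)$, compatibly with the gradings.
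\end{proof}

\section{Drinfeld centers}

To return to Hopf algebras we must know that $\Y$ is a center when $\Z$ is one. For fusion categories the next lemma is \cite[Proposition 5.8]{DMNO}. We include a proof for the general case.

\begin{lemma}\label{cancel}
Let $\C,\M$ be finite tensor categories, and let $\W$ be non-degenerate with $Z(\C)\boxtimes\W\simeq Z(\M)$. Then $\W$ is the center of a finite tensor category.
\end{lemma}

\begin{proof}
Let $A$ be the algebra given by (N2) for $Z(\C)\to\C$. Then $\FP A=\FP\C$. Regard $A=A\boxtimes\one$ as a commutative algebra in $Z(\M)$. Choose a simple quotient $p:A\to B$ of its underlying algebra in $\M$, and put $\N={}_B\M_B$. Let $A_1$ be the algebra given by (N2) for $Z(\M)\simeq Z(\N)\to\N$. Then $\FP A_1=\FP\M$.

Since $A$ is commutative and $p$ is onto, the map $A\ot B\to B$ defined by $p$ is a map of bimodules. It is also a map of algebras in $\N$. By adjunction it gives an algebra map $A\to A_1$. So $A_1$ is a commutative algebra in the category of local $A$-modules.

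The braided functor $W\mapsto A\boxtimes W$ from $\W$ to the local $A$-modules is an embedding by (N4). By (N3) both sides have the same dimension, so it is an equivalence. Thus $A_1=A\boxtimes A_2$, where $A_2$ is a simple commutative algebra in $\W$ and
$$(\FP A_2)^2=(\FP\M/\FP\C)^2=\FP\W.$$
By (N3) and (N4), the functor $\W\to Z(\W_{A_2})$ is an embedding between categories of equal dimension.
\end{proof}

\begin{thm}\label{center}
Let $\C$ be a finite tensor category, and let a grading of the braided category $Z(\C)$ be given. There are a finite tensor category $\C_0$, a positive Hopf algebra $R$ in $Z(\C_0)$ and a graded braided equivalence $Z(\C)\simeq Z(R\#\C_0)$. The grading determines $Z(\C_0)$ and $R$.

Hence $\C$ is Morita equivalent to the bosonization of a positive $R\neq\one$ iff $Z(\C)$ has a non-trivial grading. If $\C=\Rep H$ for a Hopf algebra $H$, then $\C_0=\Rep K$ for a quasi-Hopf algebra $K$.
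\end{thm}

\begin{proof}
Write $Z(\C)\simeq\YD_R(\Y)$ as in Theorem \ref{triangular}. By (\ref{zyd}) and (N1),
$$Z(R\#\Y)\simeq\YD_R(\Y\boxtimes\Y^{\rm rev})\simeq Z(\C)\boxtimes\Y^{\rm rev}.$$
By Lemma \ref{cancel}, $\Y^{\rm rev}$ is a center, and hence so is $\Y$. Say $\Y\simeq Z(\C_0)$. Now (\ref{zyd}) gives the equivalence. The uniqueness and the criterion follow from Theorem \ref{triangular}.

Let $\C=\Rep H$. For $y\in\Y$, the objects $R$ and $R\ot y$ of $Z(\C)$ have integer dimension. So the algebraic integer $\FP y$ is rational, and $\Y$ is integral. As $\Y\to\C_0$ is surjective, $\C_0$ is integral too. It is therefore the module category of a quasi-Hopf algebra \cite[Chapter 6]{EGNO}.
\end{proof}

\chapter{Morita equivalences}\label{morita}

From now on $\k$ has characteristic $0$. Let $K$ be a semisimple Hopf algebra. Its category $\Y$ of finite dimensional Yetter-Drinfeld modules is semisimple. Let $V=V_1\oplus\dots\oplus V_\theta\in\Y$, with all $V_i$ simple and with $\dim\B(V)<\infty$. By (\ref{iterate}), the modules over the double of $\B(V)\#K$ form the category $\YD_{\B(V)}(\Y)$.

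For $\beta=(\beta_1,\dots,\beta_\theta)\in\Lambda^\theta$, we write $\Z(V,\beta)$ for this category with the grading given by $\deg V_i=\beta_i$. We write $h(V,\beta)=\sum_\xi\dim\B(V)_\xi\,e^\xi\in\ZZ[\Lambda]$ for the Hilbert series.

\section{Reflections}

For $j\ne i$ let $m_{ij}$ be the largest $m$ with $(\ad V_i)^m(V_j)\ne0$ in $\B(V)$. The \emph{reflection} $\rho_iV$ has the summands $V_i^*$ and $(\ad V_i)^{m_{ij}}(V_j)$, $j\ne i$. Their degrees $\rho_i\beta$ are $-\beta_i$ and $\beta_j+m_{ij}\beta_i$.

\begin{thm}[\cite{AHS,HS,BLS}]\label{reflect}
The summands of $\rho_iV$ are simple, and $\rho_i\rho_iV\simeq V$. There is a graded vector space $N$ with $\B(V)\simeq N\ot\B(V_i)$ and $\B(\rho_iV)\simeq N\ot\B(V_i^*)$. There is a graded braided equivalence $\Z(V,\beta)\simeq\Z(\rho_iV,\rho_i\beta)$.
\end{thm}

The equivalence in these references does not change underlying Yetter-Drinfeld modules over the base Hopf algebra. The graded statement is obtained by taking $K\ot\k\Lambda$ as the base, with $\Lambda$ acting trivially.

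The Hilbert series of $\B(V_i)$ is palindromic. If $n_i\ge1$ is its top degree, it follows that
\begin{equation}\label{hilb}
h(\rho_iV,\rho_i\beta)=e^{-n_i\beta_i}\,h(V,\beta).
\end{equation}

\section{The isomorphism theorem}

Let $K',\Y',V'$ be a second set of such data.

\begin{thm}\label{iso}
The Hopf algebras $H=\B(V)\#K$ and $H'=\B(V')\#K'$ are Morita equivalent iff there is a braided equivalence $F:\Y\to\Y'$ such that $F(V)$ is isomorphic to a module obtained from $V'$ by a sequence of reflections.
\end{thm}

\begin{proof}
The ``if'' part follows from Theorem \ref{reflect}, since $F(\B(V))\simeq\B(F(V))$.

For the ``only if'' part we are given an equivalence that need not respect any grading. We first make the two standard gradings commute.

Let $D$ be the double of $H$, with $R$-matrix $\mathcal R$, and put $\Z=\Rep D$. Consider the pairs $(\varphi,J)$ of an algebra automorphism $\varphi$ of $D$ and an invertible $J\in D\ot D$ such that
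\begin{gather*}
\Delta\varphi(x)=J\,(\varphi\ot\varphi)(\Delta x)\,J^{-1},\qquad \mathcal RJ=J_{21}\,(\varphi\ot\varphi)(\mathcal R),\\
(\Delta\ot\id)(J)(J\ot1)=(\id\ot\Delta)(J)(1\ot J),\\
\varepsilon\varphi=\varepsilon,\qquad(\varepsilon\ot\id)(J)=1=(\id\ot\varepsilon)(J).
\end{gather*}
With the product $(\varphi,J)(\varphi',J')=(\varphi\varphi',J\,(\varphi\ot\varphi)(J'))$ they form an affine algebraic group $\mathcal G$. Its elements give braided autoequivalences of $\Z$.

A torus $S\subseteq\mathcal G$ grades $\Z$ by its character group. Here $s=(\varphi,J)$ acts on $E=D$ by $\varphi$, and on the bimodule $T=D\ot D$ by $x\mapsto J\,(\varphi\ot\varphi)(x)$. Conjugate tori give equivalent gradings.

The standard grading $\deg V=1$ comes from a one-parameter subgroup $\gamma$ of $\mathcal G$. A braided equivalence between $\Z$ and the corresponding category for $H'$ is given by an algebra isomorphism of the doubles and a twist \cite[Theorem 2.2]{NS}. It transports the standard grading for $H'$ to a second one-parameter subgroup $\gamma'$ of $\mathcal G$. Maximal tori of $\mathcal G$ are conjugate, so we may assume that $\gamma$ and $\gamma'$ lie in one torus $S$.

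Let $\Lambda$ be the rational vector space spanned by the characters of $S$. Every $\mathbb Q$-linear map $\eta:\Lambda\to\RR$ gives a graded category $\Z^\eta$ by regrading. We regard $\gamma$ and $\gamma'$ as such maps. The injective maps $\eta$ are dense. If $\eta_1$ is injective, every $\eta$ has the form $f\circ\eta_1$ with $f:\RR\to\RR$ additive, so $\Z^\eta$ is a regrading of $\Z^{\eta_1}$.

The next lemma shows that $S$ brings no gradings beyond the evident ones.

\begin{lemma}\label{torus}
There is $\beta\in\Lambda^\theta$ with $\gamma(\beta_i)=1$ for all $i$, such that $\Z^\eta\simeq\Z(V,\eta(\beta))$ for every $\eta$.
\end{lemma}

\begin{proof}[Proof of the lemma]
Let $I$ be the $\Lambda$-graded injective hull of $\one$. Choose an injective $\eta_1$ and apply Theorem \ref{triangular} to $\Z^{\eta_1}$. Let $I_\lambda$ be the components of $I$ in the resulting Yetter-Drinfeld category. By (\ref{model}), the graded dimension of $I$ in $\Z^{f\eta_1}$ is $\sum_\lambda t^{f(\lambda)}\FP I_\lambda$.

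If $f\eta_1=0$, this must be constant in $t$. So all $\lambda$ with $I_\lambda\ne0$ lie in $\eta_1(\Lambda)$. Hence there are a finite set $\Xi\subseteq\Lambda$ and numbers $c_\xi>0$ such that
\begin{equation}\label{xi}
d_t(I)=\sum_{\xi\in\Xi}c_\xi\,t^{\eta(\xi)}\qquad\text{in }\Z^\eta,\text{ for every }\eta.
\end{equation}

Now choose an injective $\eta_2$ so close to $\gamma$ that $\eta_2(\xi)<0$ for all $\xi\in\Xi$ with $\gamma(\xi)<0$. Write $\Z^{\eta_2}\simeq\YD_{R}(\Y_2)$ with $R$ positive. By Lemma \ref{unique} the algebra $A$ embeds in $I$. By (\ref{model}) and (\ref{xi}), the degrees of $R$ lie in $\eta_2(\Xi)$.

So $R$ is graded by $\Lambda$, and its degrees $\xi$ satisfy $\gamma(\xi)\ge0$. After regrading, $\Z^\eta\simeq\YD_R(\Y_2)$ for every $\eta$, where $R$ carries the degrees $\eta(\xi)$.

Take $\eta=\gamma$, and let $R^0$ be the part of $R$ of $\gamma$-degree $0$. It is a Hopf subalgebra with a projection. So $R=R^1\#R^0$, where $R^1$ is positive for $\gamma$. By (\ref{iterate}),
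$$\YD_{\B(V)}(\Y)\simeq\Z^\gamma\simeq\YD_{R^1}(\YD_{R^0}(\Y_2)).$$
Lemma \ref{unique} gives $\YD_{R^0}(\Y_2)\simeq\Y$, which is semisimple. But $R^0$ is positive for $\eta_2$. By part 1 of the same lemma, $\YD_{R^0}(\Y_2)$ contains an object with socle $\one$ whose underlying object is $R^0$. Hence $R^0=\one$.

Lemma \ref{unique} now identifies $(\Y_2,R)$, graded by $\gamma$, with $(\Y,\B(V))$. So $\B(V)$ is a $\Lambda$-graded Hopf algebra in $\Y$, and its space of primitives $V$ is a graded subobject. Decompose $V$ into homogeneous simple summands. Up to order they are isomorphic to the $V_i$. Let $\beta_i$ be their degrees.
\end{proof}

We finish the proof of the theorem. Fix an injective $\eta$, and let $\beta$ be as in the lemma. Since $\gamma(\beta_i)=1$, the series $h=h(V,\beta)$ has constant term $1$.

As long as some summand has $\eta(\beta_i)<0$, reflect at $i$. By (\ref{hilb}) the Hilbert series is at each stage $e^\xi h$, and $\eta(\xi)$ increases strictly. A Hilbert series has a non-zero constant term, so $-\xi$ lies in the finite support of $h$. The process therefore stops. It ends with a module $W$ whose summands $W_i$ have degrees $\omega_i$ with $\eta(\omega_i)\ge0$.

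Suppose that $\eta(\omega_i)=0$. Then $\omega_i=0$. By Theorem \ref{reflect}, all coefficients of $h(W,\omega)$ are divisible by $\dim\B(W_i)>1$. This is impossible, as one coefficient is $1$.

So $\B(W)$ is positive for $\eta$, and $\Z^\eta\simeq\YD_{\B(W)}(\Y)$. The same argument with $\gamma'$ gives $\Z^\eta\simeq\YD_{\B(W')}(\Y')$, where $W'$ arises from $V'$ by reflections and $\B(W')$ is positive.

By Lemma \ref{unique} there is a braided equivalence $F:\Y\to\Y'$ with $F(\B(W))\simeq\B(W')$ as Hopf algebras. Passing to primitives gives $F(W)\simeq W'$. Reflections are involutive, and they commute with $F$ because they are defined by the braided structure. So $F(V)$ arises from $V'$ by reflections.
\end{proof}

\section{Examples}

A cocycle deformation does not change the Morita class. So by \cite[Theorem 1.1]{AHV}, Theorem \ref{iso} decides the Morita equivalence of any two pointed Hopf algebras of odd dimension. For abelian groups of any order the answer is explicit.

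Let $H$ be a finite dimensional pointed Hopf algebra with abelian group $\Gamma$. Its infinitesimal braiding is given by elements $v_i=(g_i,\chi_i)$ of $\Gamma\times\widehat\Gamma$. This group carries the quadratic form $q(g,\chi)=\chi(g)$. Put $q_{ij}=\chi_j(g_i)$. The reflection $\rho_i$ replaces $v_i$ by $v_i^{-1}$, and $v_j$ by $v_jv_i^{m_{ij}}$ for $j\ne i$, where
$$m_{ij}=\min\{m\ge0:(m+1)_{q_{ii}}(1-q_{ii}^mq_{ij}q_{ji})=0\}.$$

\begin{cor}\label{abelian}
Two finite dimensional pointed Hopf algebras with abelian groups $\Gamma,\Gamma'$ are Morita equivalent iff there is an isometry $\Gamma\times\widehat\Gamma\to\Gamma'\times\widehat{\Gamma'}$ that takes the family $(v_i)$, up to order, to a family obtained from $(v_i')$ by reflections.
\end{cor}

\begin{proof}
By \cite{Ang,AG} both Hopf algebras are cocycle deformations of bosonized Nichols algebras. The category of Yetter-Drinfeld modules over $\Gamma$ is the pointed braided category of the form $q$. Braided equivalences of such categories induce isometries, and every isometry arises in this way \cite[Section 8.4]{EGNO}. Now apply Theorem \ref{iso}.
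\end{proof}

For the groups considered in \cite[Chapter 5]{Did}, little survives of the linking datum.

\begin{cor}
Let $p>3$ be a prime. Consider finite dimensional pointed Hopf algebras with group $(\ZZ/(p))^s$ and braiding of finite Cartan type $(a_{ij})$, where $p\nmid\det(a_{ij})$. Two of them are Morita equivalent iff they have the same $s$ and the same Dynkin diagram with the same labels $q_{ii}$ on its vertices.
\end{cor}

\begin{proof}
Here $\Gamma\times\widehat\Gamma$ is a hyperbolic space of dimension $2s$ over $\mathbb F_p$. Write $q_{ii}=\zeta^{d_i}$ for a fixed primitive $p$-th root of unity $\zeta$. The Gram matrix of the $v_i$ is $(d_ia_{ij})$, and $m_{ij}=-a_{ij}$. Reflections preserve this matrix, so the condition is necessary.

The matrix is invertible, so the $v_i$ are linearly independent. By Witt's extension theorem, two such families with the same Gram matrix differ by an isometry.
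\end{proof}

\begin{rem}
The same quadratic space explains the exceptions in \cite[Chapter 5]{Did}. A labelled diagram with $2s$ vertices and $p\nmid\det(a_{ij})$ is realizable over $(\ZZ/(p))^s$ iff its Gram matrix is hyperbolic. This means that $(-1)^s\det(d_ia_{ij})$ is a square modulo $p$. For $A_4$ the condition is that $5$ be a square. For $A_{2s}$ it is that $(-1)^s(2s+1)$ be a square. So, contrary to the hope expressed there, exceptions occur for arbitrarily large $s$.
\end{rem}

\chapter*{Summary}
\addcontentsline{toc}{chapter}{Summary}

A grading on a non-degenerate braided finite tensor category forces a unique triangular decomposition, in any characteristic (Theorem \ref{triangular}). A finite dimensional Hopf algebra is therefore Morita equivalent to the bosonization of a non-trivial positive Hopf algebra exactly when the braided category of modules over its double admits a non-trivial grading (Theorem \ref{center}).

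In characteristic $0$, the double of a bosonized Nichols algebra over a semisimple Hopf algebra determines the Yetter-Drinfeld category of the base, and it determines the generating module up to reflections (Theorem \ref{iso}). This gives the Morita classification of the finite dimensional pointed Hopf algebras with abelian group (Corollary \ref{abelian}) and of those of odd dimension.

\end{document}
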